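\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{prop}[thm]{\bf Proposition}
\numberwithin{equation}{section}

\newcommand{\cB}{{\cal B}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cP}{{\cal P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bu}{{\bf u}}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\e}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\mean}[1]{\left\langle#1\right\rangle}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{\textbf{\Large Linear Stability of Riemann Ellipsoids\\
to Harmonics of All Orders}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
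We prove that a set of positive measure of triaxial Riemann ellipsoids
with internal motion is linearly stable to the harmonics of every order
$n\ge3$, uniformly in $n$. We also show that, in an explicit band around
the irrotational sequence and for every aspect ratio, only finitely many
harmonics can be unstable, except for a set of rotation rates of
Hausdorff dimension zero.
\end{abstract}
\newpage

\section{Introduction}
\label{sec.intro}
The Riemann ellipsoids of type S,
\begin{equation}
  \label{riem}
  x(t,y)=\e^{\Omega tJ}\,a\,\e^{-\Lambda tJ}\,y\,,\qquad
  y\in\R^3,\quad |y|\le1\,,
\end{equation}
where
$$
a=\diag(a_1,a_2,a_3)\,,\qquad Jy=e_3\times y\,,
$$
are exact motions of a homogeneous, inviscid, self-gravitating liquid
with a free surface. They were found by Riemann \cite{Ri}, and the
standard account of them is \cite{Ch69}. The figure turns with angular
velocity $\Omega$, while the particles travel along ellipses inside it
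with frequency $\Lambda$. The case $\Lambda=0$ gives the rigidly
rotating ellipsoids of Jacobi, and $\Omega=0$ those of Dedekind. The
dimensionless parameters of the family are
$$
r=\frac{a_1}{a_2}\ge1\,,\qquad \ka=\frac\Omega\Lambda\,.
$$
The equations linearized about \eqref{riem} split into a sequence of
finite-dimensional systems, the {\bf harmonics of order}
$n=1,2,\dots$. Those of order $1$ describe the motion of the centre of
mass, and those of order $2$ keep the figure ellipsoidal and the
velocity linear. All the other perturbations are made up of the orders
$n\ge3$.

The stability of these motions matters in astrophysics, where they serve
as models of rotating stars and of tidally deformed bodies,
\cite{LRS93,OTM07,BBO16}. They are also among the few bounded flows in
which the elliptical instability, \cite{Cr89,Ke02}, can be studied
without approximation.

The order $2$ is well understood, through the work of Riemann,
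Chandrasekhar \cite{Ch65,Ch69}, Fass\`o and Lewis \cite{FL01}, and
Mokhtari, Palaci\'an and Yanguas \cite{MPY23}. The order $3$ is studied
in \cite{Ch69}. Lebovitz \cite{Le89} set up the equations for a general
order. He and Lifschitz then found, by computing the first few orders
\cite{LL96a} and by a short-wave analysis \cite{LL96b}, that most
ellipsoids of type S are unstable, the remaining candidates with internal
motion lying near the irrotational sequence $2\ka=r+1/r$. Further
computations at finite order, for tidally deformed ellipsoids, appear in
\cite{BBO16,VC17}. Recently Labarbe \cite{La26}, remarking on the lack of
a stability theory covering arbitrary orders, has proposed a dispersion
relation for a particular family of polynomial modes of each degree.

Methods of this kind can detect instability, but they leave open whether
\emph{any} triaxial ellipsoid with internal motion is stable to all
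orders. The difficulty comes from the free surface. The surface waves of
order $n$ have frequencies of size $\sqrt n$, and the liquid sees a shape
that varies with frequency $2\Lambda$. These waves can therefore resonate
with each other and with the inertial waves of the interior, and new
resonances appear as $n$ grows.

We shall answer this question in the affirmative. Consider the {\bf band}
\begin{equation}
  \label{band}
  \cB=\left\{(r,\ka)\;\middle|\; r\ge1,\quad 2\ka>r,\quad
  (2\ka-r)(2\ka-1/r)<4\right\},
\end{equation}
which contains the whole irrotational sequence. Its section at $r=1$ is
the interval $1/2<\ka<3/2$, which is exactly the range that escapes the
elliptical instability at small strain, \cite{Cr89,VC17}. Our first
result is that, for each $r$ and for all $\ka$ in the band outside a set
of Hausdorff dimension zero, the harmonics of sufficiently high order
remain bounded for all time, uniformly in the order. Our second result is
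that the same holds for \emph{all} orders $n\ge3$ when $\ka$ belongs to a
subset of $(1/2,3/2)$ whose measure tends to $1$ as $r\to1$. Both results
concern the linearized equations. We do not decide the finitely many low
orders when $r$ is far from $1$, nor whether the resonances that we
exclude actually produce growth.

The use of polynomial solutions goes back to Poincar\'e \cite{Po85} and
Cartan \cite{Ca22}; for the decomposition by orthogonal polynomials in a
rigid container see \cite{BR17,CV23}. We combine it with Krein's notions
of definite multiplier and central stability zone, \cite{YS75}, with an
adiabatic block diagonalization, \cite{Ne93}, and with the exclusion of
resonant parameters familiar from KAM theory. The specific fact that makes
this possible is that the surface frequencies of high order, measured in
units of $\Lambda$, increase with $\ka$ throughout $\cB$.

Section \ref{sec.alg} describes the equilibria and reduces the linearized
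equations to finite-dimensional Hamiltonian systems. The harmonics of
high order are treated in Section \ref{sec.high}, which contains the
first result (Theorem \ref{thm.high}). In Section \ref{sec.low} we study
a fixed order near $r=1$, and deduce the second result (Theorem
\ref{thm.all}).

\section{Algebraization of the linearized equations}
\label{sec.alg}
Let $B$ be the unit ball. The liquid moves according to
\begin{equation}
  \label{euler}
  (\nabla_yx)^T\,\ddot x=-\nabla_y(p+\Phi)\,,\qquad
  \det\nabla_yx=\text{const}\,,\qquad p|_{\pa B}=0\,.
\end{equation}
Here $p$ is the pressure divided by the density, and the gravitational
potential $\Phi$ vanishes at infinity and has Laplacian equal to a
constant $\gamma>0$ in the liquid and to $0$ outside. For the motion
\eqref{riem} we have $p=\frac12p_0(1-|y|^2)$ with $p_0>0$. We assume
$\ka>0$ and choose the units of time and length so that
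$$
\Lambda=p_0=1\,.
$$
The numbers $a_i$ and $\gamma$ then become functions of $r$ and $\ka$.

We shall use the abbreviations
$$
s=a_1a_2\,,\quad \bar s=\tfrac12(a_1^2+a_2^2)\,,\quad z=a_3^2\,,\quad
h(u)=(u^2+2\bar su+s^2)^{-1/2}\,,
$$
and
$$
m_j=\int_0^\infty\frac{u^jh^3\,du}{(z+u)^{1/2}}\quad(j=0,1,2)\,,\qquad
m_*=\int_0^\infty\frac{z\,h\,du}{(z+u)^{3/2}}\,.
$$
Since $z(z+u)^{-3/2}=(1+2u\pa_u)(z+u)^{-1/2}$, an integration by parts
gives
\begin{equation}
  \label{parts}
  m_*=m_2-s^2m_0\,.
\end{equation}
We denote by $\mean{\,\cdot\,}$ the mean with respect to the probability
measure $m_*^{-1}zh\,(z+u)^{-3/2}du$.

In principal axes the interior potential is
$\frac12\sum A_ix_i^2+\text{const}$, where $\sum A_i=\gamma$ and the
$A_i$ are proportional to $\int_0^\infty
h\,(z+u)^{-1/2}(a_i^2+u)^{-1}du$, \cite{Ch69}. The third component of
\eqref{euler} reads $A_3z=1$, so that
\begin{equation}
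  \label{Ai}
  A_i=\mean{\frac{z+u}{z\,(a_i^2+u)}}.
\end{equation}
The other two components are
\begin{equation}
  \label{equil}
  (1+\ka^2)\,a_1-2\ka a_2=A_1a_1-\frac1{a_1}\,,\qquad
  (1+\ka^2)\,a_2-2\ka a_1=A_2a_2-\frac1{a_2}\,.
\end{equation}
For $r>1$ we can solve these equations for $1+\ka^2$ and $2\ka$,
obtaining the equivalent system
\begin{equation}
  \label{f01}
  f_1\equiv\frac{m_1}{m_*}=1+\ka^2\,,\qquad
  f_0\equiv\frac{s\,m_0}{m_*}=\frac1s-2\ka\,.
\end{equation}
We impose \eqref{f01} for $r=1$ as well. This selects the Maclaurin
spheroids that are limits of triaxial figures.

\begin{prop}\label{prop.equil}
For $r\ge1$ and $\ka>0$ the system \eqref{f01} has a unique solution
$(a_1,a_2,a_3)$ with $a_1=ra_2$. It is analytic in $(r,\ka)$, and
\begin{equation}
  \label{zs}
  z\le s<(1+\ka)^{-2}\,.
\end{equation}
On $\cB$ the logarithmic derivatives $\si_i=\pa_\ka\log a_i$ satisfy
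\begin{equation}
  \label{twist}
  \si_1=\si_2<0\,,\qquad \si_1+\si_3<0\,.
\end{equation}
\end{prop}
\begin{proof}
Keep $a_1$ and $a_2$ fixed. By \eqref{parts}, $1/f_1$ is the mean of
$u-s^2/u$ with the weight $uh^3(z+u)^{-1/2}$, and $s/f_0$ is the mean of
$u^2-s^2$ with the weight $h^3(z+u)^{-1/2}$. The $z$-derivative of each
mean is the covariance of an increasing function of $u$ with the
increasing function $-1/[2(z+u)]$. Hence
$$
d_j\equiv-a_3\,\frac{\pa f_j}{\pa a_3}>0\,,\qquad j=0,1\,.
$$
The scale-invariant quantity $\Theta=(1/s-f_0)/f_1$ thus has positive
$z$-derivative wherever $\Theta\ge0$. It is negative for small $z$,
because $m_*\le2\sqrt z/s$. At $z=s$ we have
$s(f_0+f_1)=\mean{(u+s)^2h^2}\le1$, that is $\Theta\ge1$, with equality
when $r=1$. Therefore the equation $\Theta=2\ka/(1+\ka^2)$ has exactly
one root $z$, which is simple and at most $s$. Since $f_0$ and $f_1$ are
homogeneous of degree $-2$ in the axes, a unique rescaling makes
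$f_1=1+\ka^2$. This proves existence, uniqueness and analyticity. The
substitution $u\mapsto s^2/u$ on $u>s$ gives
$$
s\,m_0-m_1=\int_0^s(s-u)\,h^3
\left[(z+u)^{-1/2}-(z+s^2/u)^{-1/2}\right]du>0\,.
$$
Thus $f_0>f_1$, and $1/s=f_0+2\ka>(1+\ka)^2$.

Clearly $\si_1=\si_2$. Differentiating \eqref{f01} with respect to $\ka$
and using the homogeneity we get
$$
-2f_1\si_1-d_1(\si_3-\si_1)=2\ka\,,\qquad
-4\ka\si_1+d_0(\si_3-\si_1)=2\,,
$$
whence
$$
\si_1=-\frac{d_1+\ka d_0}{f_1d_0+2\ka d_1}\,,\qquad
\si_1+\si_3=-2\,\frac{d_1+\ka d_0-(1-\ka^2)}{f_1d_0+2\ka d_1}\,.
$$
It only remains to show that $d_1+\ka d_0>1-\ka^2$ at the points of $\cB$
with $\ka<1$. At such points $\ka>1/2$ and $r<2$, so that $\bar s\le5s/4$.

Let $\iota=a_3\,\pa\log m_*/\pa a_3$. Computing $\iota$ from the
definition of $m_*$ and from \eqref{parts}, we find
$$
\iota=2-3\mean{\frac z{z+u}}=\mean{(s^2-u^2)\,h^2}.
$$
It follows that
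$$
d_1=\iota f_1+\mean{uh^2},\qquad d_0=\iota f_0+\mean{sh^2},\qquad
1+\iota=2\mean{(\bar su+s^2)\,h^2}.
$$
Setting $u=z\tau$, we see that $\mean{z/(z+u)}$ is the mean of
$1/(1+\tau)$ with the weight $(1+\tau)^{-3/2}h(z\tau)$. It increases with
$z$, since both $1/(1+\tau)$ and $uh'/h$ are decreasing. At $z=s$,
$$
s\,(1+\tau)\,h(s\tau)=
\left[1+\frac{2(\bar s/s-1)\,\tau}{(1+\tau)^2}\right]^{-1/2}
$$
lies between $\sqrt{8/9}$ and $1$. The mean of $1/(1+\tau)$ with the
weight $(1+\tau)^{-5/2}$ being $3/5$, we obtain
$\iota\ge2-\frac95\sqrt{9/8}>\frac1{13}$. Finally, we have
$u+\ka s\ge(\bar su+s^2)/(2s)$, $1/s>9/4$, and
$f_1+\ka f_0>(1+\ka)(1+\ka^2)>15/8$. Consequently
$$
d_1+\ka d_0>\frac{15}8\,\iota+\frac9{16}\,(1+\iota)>\frac34>1-\ka^2\,,
$$
as required.
\end{proof}

We now linearize \eqref{euler}. Write \eqref{riem} as $x=F(t)\,y$. Then
\begin{equation}
  \label{gc}
  g\equiv F^TF=\e^{tJ}a^2\e^{-tJ}\,,\qquad 2F^T\dot F=\dot g+cJ\,,\qquad
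  c=s\,(2\ka-r-1/r)\,,
\end{equation}
and by \eqref{euler} the matrix $\Sigma=F^T\ddot F$ equals
$1-F^T(\nabla^2\Phi)F$, and is therefore symmetric. If $x=F(y+\zeta)$
with $\dv\zeta=0$, the part of $(\nabla_yx)^T\ddot x$ linear in $\zeta$ is
$$
F^T\pa_t^2(F\zeta)+(\nabla\zeta)^T\Sigma y
=\pa_t(g\dot\zeta)+cJ\dot\zeta+\nabla(\zeta\cdot\Sigma y)\,.
$$
Let $v=\dot\zeta$, and let $\eta$ be the restriction of $\zeta\cdot y$ to
$\pa B$. Thus $Fv$ is the Eulerian perturbation of the velocity, and
$\eta$ measures the displacement of the surface. The variation of $p$
following a particle vanishes on $\pa B$. That of $\Phi$ is
$\Phi'+\zeta\cdot(1-\Sigma)y$, where $\Phi'$ is the decaying solution of
$\dv(g^{-1}\nabla\Phi')=\gamma\,\eta\,\delta_{\pa B}$. Writing
$N\eta=-\Phi'|_{\pa B}$, we arrive at the system
\begin{equation}
  \label{lin}
  \begin{aligned}
    &\pa_t(gv)+cJv+\nabla q=0\,,&\quad&\dv v=0&\qquad&\text{in }B\,,\\
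    &\pa_t\eta=v\cdot y\,,&&q=(1-N)\,\eta&&\text{on }\pa B\,.
  \end{aligned}
\end{equation}
Its coefficients have period $\pi$ in $t$; they become constant in the
frame that turns with the figure. We allow complex solutions, denote
scalar products by $(\cdot,\cdot)$, and use the norm
$\bigl(\|v\|^2_{L^2(B)}+\|\eta\|^2_{L^2(\pa B)}\bigr)^{1/2}$.

Let $\cH_n$ be the space of spherical harmonics of degree $n$. Let
$\cP_k$ be the space of polynomials of degree at most $k$ that are
orthogonal in $L^2(B)$ to all polynomials of degree less than $k$. For
$n\ge1$ we define
$$
V_n=\left\{v\in\cP_{n-1}^{\,3}\mid\dv v=0\right\},\qquad
\cE_n=V_n\oplus\cH_n\,.
$$
These spaces do not depend on $t$, $r$ or $\ka$, and
$\dim V_n\le\frac32n(n+1)$. We denote by $G$ and $\Gamma$ the
compressions to $V_n$ of the operators of multiplication by $g$ and
$-cJ$, and put $Tv=v\cdot y|_{\pa B}$.

\begin{prop}\label{prop.split}
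The space of square integrable pairs $(v,\eta)$ with $\dv v=0$ and
$\int\eta=0$ is the orthogonal sum of the spaces $\cE_n$. The operator
$T$ maps $V_n$ onto $\cH_n$, with $TT^*=n$. The operator $N$ preserves
$\cH_n$, and
\begin{equation}
  \label{N}
  (NY,Y')=\frac\gamma{2n+1}\int_{\pa B}
  \frac{Y(\omega)\,\overline{Y'(\omega)}}{\omega\cdot g^{-1}\omega}\,
  d\omega\,,\qquad Y,Y'\in\cH_n\,.
\end{equation}
The system \eqref{lin} is the direct sum over $n$ of the systems
\begin{equation}
  \label{ham}
  \dot\xi=PH(t)\,\xi\,,\qquad
  P=\begin{pmatrix}\Gamma&-T^*\\T&0\end{pmatrix},\quad
  H=\begin{pmatrix}G^{-1}&0\\0&1-N\end{pmatrix},
\end{equation}
for $\xi=(Gv,\eta)\in\cE_n$.
\end{prop}
\begin{proof}
The divergence-free fields form the orthogonal complement of
$\nabla H^1_0(B)$. The latter space is spanned by the fields
$\nabla[(1-|y|^2)f]$, where $f$ is a polynomial orthogonal, with the
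weight $1-|y|^2$, to all those of lower degree. An integration by parts
shows that such a field lies in $\cP_k^{\,3}$, with $k=1+\deg f$. This
proves the first assertion. It also shows that the orthogonal complement
of $V_n$ in $\cP_{n-1}^{\,3}$ consists of gradients of polynomials
vanishing on $\pa B$.

If $v\in V_n$, then $v\cdot y$ has degree at most $n$, and
$\int_{\pa B}(Tv)f=\int_Bv\cdot\nabla f$ vanishes when $\deg f<n$. Hence
$Tv\in\cH_n$. The same identity shows that $T^*Y$ is the gradient of the
solid harmonic extending $Y$, a field that belongs to $V_n$. Euler's
relation then gives $TT^*=n$.

The Fourier transform of $Y\delta_{\pa B}$ at the point $\rho\,\omega$ is
$4\pi(-\ii)^nj_n(\rho)Y(\omega)$, where $j_n$ is the spherical Bessel
function. Plancherel's formula expresses $(NY,Y')$, for $Y\in\cH_n$ and
$Y'\in\cH_{n'}$, as the angular integral in \eqref{N} multiplied by
$(2\gamma/\pi)\,\ii^{n'-n}\int_0^\infty j_nj_{n'}\,d\rho$. The angular
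integral vanishes if $n-n'$ is odd. If $n-n'$ is even, the radial
integral is $\pi\delta_{nn'}/(4n+2)$, \cite[\S13.41]{Wa44}. This proves
the assertions about $N$.

Constant matrices preserve $\cP_{n-1}^{\,3}$. Taking the scalar product
of the first equation in \eqref{lin} with the elements of $V_n$, we
therefore obtain \eqref{ham}. Conversely, for a solution of \eqref{ham}
the field $\pa_t(gv)+cJv+T^*(1-N)\eta$ is the gradient of a polynomial
vanishing on $\pa B$, so that \eqref{lin} holds.
\end{proof}

Let $U_n(t)$ be the fundamental matrix of \eqref{ham}, with $U_n(0)=1$.
We call the ellipsoid {\bf stable at high orders} if
\begin{equation}
  \label{stable}
  \sup_{n\ge n_1}\,\sup_{t\in\R}\,\|U_n(t)\|<\infty
\end{equation}
for some $n_1$, and {\bf stable} if \eqref{stable} holds with $n_1=3$. In
the second case every solution of \eqref{lin} orthogonal to
$\cE_1\oplus\cE_2$ is bounded, for all time, by a fixed multiple of its
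initial norm.

The matrix $P$ need not be invertible, so that there is in general no
symplectic form. The following substitute will be enough.

\begin{prop}\label{prop.K}
Let $P$ be a constant skew-Hermitian matrix, let $H(t)$ be Hermitian, and
let $U(t)$ be the fundamental matrix of $\dot\xi=PH\xi$. Put
$$
M=U(\pi)\,,\qquad K=\int_0^\pi(HU+U^*H)\,dt\,.
$$
Then $MPM^*=P$ and $M^*KM=K$. If $\xi$ is a solution, and $f$ is defined
by $\dot f=H\xi$ and $f(\pi)=-f(0)$, then
\begin{equation}
  \label{Kform}
  \bigl(K\xi(0),\xi(0)\bigr)=2\int_0^\pi(\dot f,\xi-Pf)\,dt\,.
\end{equation}
\end{prop}
\begin{proof}
The derivative of $U^{-1}P(U^{-1})^*$ is zero, which gives the first
identity. Let $W(t)=\int_0^tHU$, so that $U=1+PW$. The derivative of
$W-W^*U$ is $(1-U^*-W^*P)HU=0$. At $t=\pi$ we thus have $W=W^*M$ and
$W^*=M^*W$. Hence $M^*WM=W$, and $K=W+W^*=W+M^*W$ is invariant. Lastly,
$\xi-Pf$ is the constant $\frac12[\xi(0)+\xi(\pi)]$, and
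$\int_0^\pi\dot f\,dt=W\xi(0)$. This yields \eqref{Kform}.
\end{proof}

\section{Case I: $n$ is large}
\label{sec.high}
The aim of this section is the following result.

\begin{thm}\label{thm.high}
Let $[r_1,r_2]\times I\subset\cB$ be a compact rectangle, and let $\ell$
be a positive integer. There are constants $C$ and $n_0$ with the
following property. For every $r\in[r_1,r_2]$ and $n\ge n_0$ there is a
set $Z_n(r)$, the union of at most $Cn^4$ intervals of length at most
$n^{-\ell}$, such that
\begin{equation}
  \label{bound}
  \sup_{t\in\R}\|U_n(t)\|\le C\qquad\text{for all }\
  \ka\in I\setminus Z_n(r)\,.
\end{equation}
In particular, for each $r\ge1$, the values of $\ka$ for which
$(r,\ka)\in\cB$ and the ellipsoid is not stable at high orders form a set
of Hausdorff dimension zero.
\end{thm}

We fix the rectangle, set $\mu=\sqrt n$, and take $n$ as large as needed.
The letters $C$ and $c_0$ stand for positive constants independent of
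$n$, $t$, $r$ and $\ka$. A family of matrices is said to be
$O(\mu^{-j})$ if it is $\pi$-periodic in $t$ and analytic in $(t,\ka)$,
and if it and each of its derivatives in $(t,\ka)$ are bounded in
operator norm by a constant times $\mu^{-j}$. Thus $G$ and $\Gamma$ are
$O(1)$, $G\ge c_0$, and $N=O(\mu^{-2})$ by \eqref{N}. By Cauchy's
formula, the powers and the logarithm of a uniformly positive $O(1)$
family are again $O(1)$.

Split $V_n=V_n^0\oplus V_n^1$, where $V_n^0=\ker T$, and identify $V_n^1$
with $\cH_n$ through the isometry $T/\mu$. Blocks relative to this
splitting carry the indices $0$ and $1$. We write $Q=G^{-1}$. The first
step is to separate the inertial waves from the surface waves of positive
and negative frequency.

\begin{prop}\label{prop.normal}
For every $j\ge1$ there is a linear change of variables, which is $O(1)$
together with its inverse, taking \eqref{ham} into a system
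$\dot\xi=PH\xi$ with $H$ Hermitian and
\begin{equation}
  \label{normal}
  P=\diag(\Gamma_{00},\,\ii\mu,\,-\ii\mu)\,,\qquad
  H=\diag(D_0,D_+,D_-)+O(\mu^{-j})\,.
\end{equation}
The blocks $D_0$ and $D_\pm$ are Hermitian, and
\begin{equation}
  \label{D}
  D_0=(G_{00})^{-1}+O(\mu^{-1})\,,\qquad
  D_\pm=(Q_{11})^{1/2}+O(\mu^{-1})\,.
\end{equation}
\end{prop}
\begin{proof}
Write $\xi=(\xi_0,\xi_1,\xi_2)$, with $\xi_2=\eta$. A constant change of
variables $\xi\mapsto L\xi$ replaces $P$ by $LPL^*$ and $H$ by
$(L^{-1})^*HL^{-1}$. Taking
$$
L\xi=\Bigl(\xi_0-\frac1\mu\,\Gamma_{01}\xi_2\,,\ \
\xi_1-\frac1{2\mu}\,\Gamma_{11}\xi_2\,,\ \ \xi_2\Bigr),
$$
we obtain
$$
P=\begin{pmatrix}\Gamma_{00}&0&0\\0&0&-\mu\\0&\mu&0\end{pmatrix},\qquad
H=\begin{pmatrix}Q_{00}&Q_{01}&0\\Q_{10}&Q_{11}&0\\0&0&1\end{pmatrix}
+O(\mu^{-1})\,.
$$
If $S(t)$ is Hermitian and $X=PS$, then $\e^{-\tau X}P=P\,\e^{\tau X^*}$.
The substitution $\xi=\e^X\tilde\xi$ therefore leaves $P$ unchanged and
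replaces $H$ by
\begin{equation}
  \label{gauge}
  \e^{X^*}H\e^X-\int_0^1\e^{\tau X^*}\dot S\,\e^{\tau X}\,d\tau\,.
\end{equation}
We apply this several times, listing only the nonzero blocks of $S$ up to
adjoints.

First take $S_{20}=\mu^{-1}Q_{11}^{-1}Q_{10}$. Up to $O(\mu^{-1})$, the
matrix $\e^X$ adds $-Q_{11}^{-1}Q_{10}\xi_0$ to $\xi_1$. Since
$Q_{00}-Q_{01}Q_{11}^{-1}Q_{10}=(G_{00})^{-1}$, the new $H$ is
$\diag\bigl((G_{00})^{-1},Q_{11},1\bigr)+O(\mu^{-1})$. Next take
$S_{21}=(4\mu)^{-1}\log Q_{11}$, for which
$\e^X=\diag(1,Q_{11}^{-1/4},Q_{11}^{1/4})$. Passing afterwards to the
variables $\xi_\pm=(\xi_1\pm\ii\xi_2)/\sqrt2$, we get \eqref{normal} and
\eqref{D} with $j=1$.

Suppose now that $H=D+R$, where $D=\diag(D_0,D_+,D_-)$ satisfies
\eqref{D}, and $R=O(\mu^{-j})$ has zero diagonal blocks. Choose
$$
S_{\pm0}=\pm\frac\ii\mu\,D_\pm^{-1}R_{\pm0}\,,\qquad
S_{+-}=\frac\ii\mu\int_0^\infty\e^{-\tau D_+}R_{+-}\,\e^{-\tau D_-}\,d\tau\,.
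$$
Then $S=O(\mu^{-j-1})$ and $X=O(\mu^{-j})$. The matrix $R+DX+X^*D$ has
zero diagonal blocks. Its $(+,-)$ block is
$R_{+-}+\ii\mu(D_+S_{+-}+S_{+-}D_-)=0$, and its $(\pm,0)$ blocks are
$-S_{\pm0}\Gamma_{00}D_0=O(\mu^{-j-1})$. Since $2j\ge j+1$, the
expression \eqref{gauge} is $D+O(\mu^{-j-1})$. The result follows by
induction.
\end{proof}

Dropping the remainder in \eqref{normal} leaves the three uncoupled
systems
\begin{equation}
  \label{three}
  \dot\xi_0=\Gamma_{00}D_0\,\xi_0\,,\qquad
  \dot\xi_\pm=\pm\ii\mu D_\pm\xi_\pm\,.
\end{equation}
Let $M_0,M_\pm$ and $K_0,K_\pm$ be the matrices attached to them by
Proposition \ref{prop.K}. The matrices $M_\pm$ are unitary. The
definition of the band serves to make $M_0$ unitary too, for a suitable
scalar product.

\begin{prop}\label{prop.central}
For large $n$ we have $K_0\ge c_0$.
\end{prop}
\begin{proof}
For functions $f:[0,\pi]\to{\mathbb C}^3$ with $f(\pi)=-f(0)$, consider
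the Hermitian form
$$
\cF(f)=\int_0^\pi\bigl(\dot f,\;g\dot f+cJf\bigr)\,dt\,.
$$
We claim that
\begin{equation}
  \label{coer}
  \cF(f)\ge c_0\int_0^\pi|\dot f|^2\,dt\,.
\end{equation}
The third component of $f$ contributes $z\int|\dot f_3|^2$, so we may
assume that $f$ is horizontal. On the horizontal plane $J^2=-1$ and
$\e^{\pi J}=-1$. We can thus expand
$$
\dot f=\e^{tJ}\sum_{k\in2\Z}\e^{\ii kt}w_k\,,\qquad
f=\e^{tJ}\sum_{k\in2\Z}\e^{\ii kt}(\ii k+J)^{-1}w_k\,,
$$
and \eqref{gc} gives
$$
\cF(f)=\pi\sum_{k\in2\Z}(w_k,F_kw_k)\,,\qquad
F_k=\diag(a_1^2,a_2^2)+c\,\frac{1+\ii kJ}{1-k^2}\,.
$$
The determinant of the Hermitian matrix $F_k$ is
$$
\det F_k=s^2\,\frac{k^2-(2\ka-r)(2\ka-1/r)}{k^2-1}\,,
$$
which is positive on $\cB$ for every even $k$. For fixed $r$, the section
of $\cB$ is an interval containing the point $2\ka=r+1/r$, where $c=0$
and $F_k>0$. Hence $F_k>0$ on all of $\cB$. Since
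$F_k\to\diag(a_1^2,a_2^2)$ as $|k|\to\infty$, uniformly on the rectangle,
\eqref{coer} follows.

Apply \eqref{Kform} to a solution of the first system in \eqref{three}.
Now $f(t)$ is a vector field $f(t,y)$ in $V_n^0$, and
$\xi_0=D_0^{-1}\dot f$, with $D_0^{-1}=G_{00}+O(\mu^{-1})$. Therefore
$$
\bigl(K_0\xi_0(0),\xi_0(0)\bigr)\ge
2\int_B\cF\bigl(f(\cdot,y)\bigr)\,dy-\frac C\mu\int_0^\pi\|\dot f\|^2dt
\ge c_0\int_0^\pi\|\dot f\|^2dt\,.
$$
The last integral dominates $\|\xi_0(0)\|^2$, because $D_0^{-1}$ and
$\Gamma_{00}D_0$ are bounded.
\end{proof}

We turn to the surface waves. Their dependence on $\ka$ is governed by
\eqref{twist} and by the fact that, asymptotically, at most half of their
kinetic energy is vertical.

\begin{prop}\label{prop.half}
Let $\bu$ be a polynomial vector field on the ellipsoid $E=aB$, with zero
divergence and zero curl, and orthogonal in $L^2(E)$ to all polynomial
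fields of degree less than $n-1$. Then
$\|u_3\|^2\le(\frac12+\ep_n)\|\bu\|^2$, where $\ep_n\to0$ and $\ep_n$
depends only on $n$ and on the rectangle.
\end{prop}
\begin{proof}
We may take $\bu$ real and of norm $1$. Let $\psi=1-|a^{-1}x|^2$. The
components of $\bu$ are harmonic, so that
$\int_E|\nabla(\psi u_i)|^2=\int_Eu_i^2|\nabla\psi|^2\le C$. The fields
$\psi\bu$, pulled back to $B$, thus lie in a fixed compact subset of
$L^2(B)$, and can be approximated uniformly by polynomial fields. By the
orthogonality hypothesis, $\int_E\psi|\bu|^2\to0$ uniformly as
$n\to\infty$.

The tensor ${\sf T}=2\,\bu\otimes\bu-|\bu|^2$ has zero divergence. Choose
a smooth function $\chi$ equal to $1/|\nabla\psi|$ where $\psi\le1/2$,
and put $\nu=\chi\nabla\psi$ and $\nu'=2\nu_3e_3-\nu$. Then
$$
\int_E{\sf T}(\nu,\nu')=-\int_E\psi\;{\sf T}:\nabla(\chi\nu')
\le C\int_E\psi|\bu|^2\,.
$$
Where $\psi\le1/2$ the vector $\nu$ has length $1$, and
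$$
{\sf T}(\nu,\nu')-{\sf T}(e_3,e_3)=
2(1-\nu_3^2)\bigl[|\bu|^2-(\bu\cdot\nu)^2\bigr]
-2(u_3-\nu_3\,\bu\cdot\nu)^2\,.
$$
This is nonnegative, by the Cauchy--Schwarz inequality in the plane
orthogonal to $\nu$. On the rest of $E$ we have
$|\bu|^2\le2\psi|\bu|^2$. We conclude that
$2\|u_3\|^2-1=\int_E{\sf T}(e_3,e_3)\le C\int_E\psi|\bu|^2$.
\end{proof}

\begin{prop}\label{prop.mono}
For large $n$ we have $\pa_\ka D_\pm\ge c_0$.
\end{prop}
\begin{proof}
Let $\phi\in V_n^1$ and $v=Q\phi$. The field $\phi$ is a gradient. So is
$gv-\phi$, which lies in $\cP_{n-1}^{\,3}$ and is orthogonal to $V_n$.
If $L=a\,\e^{-tJ}$, then $g=L^TL$, and $\bu(x)=Lv(L^{-1}x)$ satisfies the
hypotheses of Proposition \ref{prop.half}. Since
$\pa_\ka g=2L^T\diag(\si_1,\si_1,\si_3)L$, we have
$$
(\pa_\ka Q_{11}\,\phi,\phi)=-(\pa_\ka G\,v,v)
=\frac2{\det a}\Bigl[-\si_1\|\bu\|^2-(\si_3-\si_1)\|u_3\|^2\Bigr].
$$
The bracket is at least $\|\bu\|^2$ times
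$$
\min\bigl\{-\si_1,\,-\tfrac12(\si_1+\si_3)\bigr\}-C\ep_n\,.
$$
By \eqref{twist}, $\pa_\ka Q_{11}\ge c_0$ for large $n$. The claim now
follows from \eqref{D} and the identity
$$
\pa_\ka Q_{11}^{1/2}=\int_0^\infty
\e^{-\tau Q_{11}^{1/2}}\,(\pa_\ka Q_{11})\,\e^{-\tau Q_{11}^{1/2}}\,d\tau\,,
$$
since $Q_{11}$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.high}]
We use Proposition \ref{prop.normal} with $j=2\ell+7$, and set
$\delta=n^{-\ell}$.

Let us first define $Z_n(r)$. By Propositions \ref{prop.K} and
\ref{prop.central}, the matrix $K_0^{1/2}M_0K_0^{-1/2}$ is unitary. Its
$\ka$-derivative is bounded by $C$, because the coefficients of the first
system in \eqref{three} are $O(1)$. If $U_\pm$ are the fundamental
matrices of the other two systems, then
$$
M_\pm^{-1}\pa_\ka M_\pm=\pm\ii\mu\int_0^\pi
U_\pm^*\,(\pa_\ka D_\pm)\,U_\pm\,dt\,.
$$
A family of normal matrices depending analytically on one real parameter
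has analytic eigenvalues and eigenvectors, \cite[Ch.~II]{Ka76}. We can
therefore write the eigenvalues of $M_0$, $M_+$ and $M_-$ as
$\e^{\ii\theta(\ka)}$, with $\theta$ real and analytic on $I$. By
first-order perturbation theory and Proposition \ref{prop.mono},
$$
|\theta'|\le C\ \text{ for }M_0\,,\qquad
c_0\mu\le\pm\theta'\le C\mu\ \text{ for }M_\pm\,.
$$
The difference of two phases belonging to different matrices is thus
monotone, with a derivative comparable to $\mu$. The set where the
corresponding eigenvalues are at distance at most $\delta$ consists of at
most $C\mu$ intervals, each of length at most $C\delta/\mu\le\delta$.
There are at most $Cn^3$ such pairs of phases. We let $Z_n(r)$ be the
union of all these intervals.

Suppose that $\ka\notin Z_n(r)$. Let $M$ and $K$ be the matrices of
Proposition \ref{prop.K} for the full system \eqref{normal}, and let
$$
M'=\diag(M_0,M_+,M_-)\,,\qquad K'=\diag(K_0,K_+,K_-)\,.
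$$
The fundamental matrix of \eqref{three} and its inverse are bounded on
$[0,\pi]$, and the term omitted from $PH$ has norm at most
$C\mu^{1-j}=Cn^{-\ell-3}$. By Duhamel's formula, the fundamental matrix
of the full system is bounded on $[0,\pi]$, and
\begin{equation}
  \label{close}
  \|M-M'\|+\|K-K'\|\le Cn^{-\ell-3}\,,\qquad \|K'\|\le C\,.
\end{equation}
The matrix $M'$ is uniformly similar to a unitary one, so the norm of its
resolvent is at most $C$ divided by the distance to its spectrum. The
$\delta/3$-neighbourhoods of the spectra of $M_0$, $M_+$ and $M_-$ are
disjoint, and by \eqref{close} they cover the spectrum of $M$. Their
boundaries have length at most $Cn^2\delta$, and on them the resolvents
of $M$ and $M'$ differ by at most $C\delta^{-2}n^{-\ell-3}$. Integrating
the resolvent of $M$ along these boundaries, we obtain projections
$\Pi_0$, $\Pi_+$ and $\Pi_-$. They commute with $M$, add up to $1$, and
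differ by at most $C/n$ from the orthogonal projections onto the three
blocks.

It follows from this, \eqref{close} and Proposition \ref{prop.central}
that the form $(K\xi,\xi)$ lies between $c_0\|\xi\|^2$ and $C\|\xi\|^2$
on the range of $\Pi_0$. Both this form and this range are invariant
under $M$, so that $\|M^k\Pi_0\|\le C$ for all $k\in\Z$. Similarly, by
\eqref{normal} the Hermitian form $\mp\ii\mu^{-1}(P\xi,\xi)$ lies between
$\frac12\|\xi\|^2$ and $2\|\xi\|^2$ on the range of $\Pi_\pm^*$. Both are
invariant under $M^*$, and hence
$\|M^k\Pi_\pm\|=\|(M^*)^k\Pi_\pm^*\|\le C$. Thus $\|M^k\|\le C$ for all
$k\in\Z$, which implies \eqref{bound} by periodicity.

Finally, a value $\ka\in I$ for which the ellipsoid is not stable at high
orders belongs to infinitely many of the sets $Z_n(r)$. The series
$\sum n^4n^{-\ell d}$ converges for $d>5/\ell$, so these values form a
set of Hausdorff dimension at most $5/\ell$. This set does not depend on
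$\ell$, and each section of $\cB$ is a countable union of compact
intervals. The last assertion follows.
\end{proof}

\subsection{Examples}
Solving the last inequality in \eqref{band}, we see that the section of
$\cB$ at a given $r$ is
$$
\frac r2<\ka<\frac14\left(r+\frac1r+\sqrt{(r-1/r)^2+16}\right).
$$
For $r=2$ this is the interval $1<\ka<(5+\sqrt{73})/8$, in which the
irrotational ellipsoid is the point $\ka=5/4$. For large $r$ the length
of the section is asymptotic to $2/r$. Theorem \ref{thm.high} thus
applies to arbitrarily elongated figures. In the notation of
\cite{Ch69}, the ratio of the relative vorticity to $\Omega$ is
$f=-(r+1/r)/\ka$.

\section{Case II: $n$ is fixed}
\label{sec.low}
For a fixed order we can treat $r-1$ as a small parameter. Together with
the uniformity in $r$ of Theorem \ref{thm.high}, this will give our main
result.

\begin{thm}\label{thm.all}
The Lebesgue measure of the set of $\ka\in(1/2,3/2)$ for which the
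ellipsoid with parameters $(r,\ka)$ is stable tends to $1$ as $r\to1$. In
particular, the stable triaxial ellipsoids with internal motion form a
set of positive measure in the $(r,\ka)$ plane.
\end{thm}

When $r=1$ the matrices $g$ and $H$ do not depend on time. We need to
know that $H$ is then positive. This is a form of the classical secular
stability of moderately flattened Maclaurin spheroids, and we include a
short proof.

\begin{prop}\label{prop.pos}
If $r=1$, $1/2<\ka<3/2$ and $n\ge3$, the matrix $H$ in \eqref{ham} is
positive definite.
\end{prop}
\begin{proof}
Since $z\le s$, Eq.~\eqref{N} gives $N\le\gamma s/(2n+1)$. It is enough
to show that $\gamma s<7$. Let $b=s/z\ge1$, so that
$\gamma s=2sA_1+b$. By \eqref{equil} and \eqref{zs},
$$
sA_1=1+s(1-\ka)^2<1+\left(\frac{1-\ka}{1+\ka}\right)^2<\frac{10}9\,.
$$
On the other hand, by \eqref{Ai}, $sA_1$ is the mean of
$b(1+\tau)/(b+\tau)$ with the weight $(1+\tau)^{-3/2}(b+\tau)^{-1}$ on
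$\tau>0$. This weight is a nondecreasing multiple of $(1+\tau)^{-5/2}$,
so the set $\tau\ge1$ has probability at least $2^{-3/2}$. The function
being averaged is at least $1$, and it is at least $8/5$ if $\tau\ge1$
and $b\ge4$. Thus $b\ge4$ would imply
$sA_1\ge1+\frac35\,2^{-3/2}>10/9$. Hence $b<4$, and $\gamma s<56/9<7$.
\end{proof}

Under these hypotheses $PH$ is similar to the skew-Hermitian matrix
$H^{1/2}PH^{1/2}$. It is therefore diagonalizable, and its eigenvalues
can be written as $\ii\lambda_j(\ka)$, with $\lambda_j$ real and analytic
on $(1/2,3/2)$. The system being real, the set of frequencies $\lambda_j$
is symmetric about $0$. We say that $\ka$ is {\bf resonant} for the order
$n$ if some difference $\lambda_j-\lambda_k$ is a nonzero even integer.

\begin{prop}\label{prop.fixed}
Let $n\ge3$. Each compact subset of $(1/2,3/2)$ contains only finitely
many resonant values. If $\ka_0\in(1/2,3/2)$ is not resonant, then
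$\sup_t\|U_n(t)\|<\infty$ for all $(r,\ka)$ in a neighbourhood of
$(1,\ka_0)$.
\end{prop}
\begin{proof}
The frequencies are analytic, and bounded on compact sets. For the first
assertion it thus suffices to check that $\ka=1$ is not resonant. For
$r=\ka=1$ we have $c=0$, and the proof of Proposition \ref{prop.equil}
gives $z=s$, so that the liquid is a ball at rest. Moreover
$f_1=2/(5s)$, whence $s=1/5$, and $\gamma s=3$. By \eqref{N} and
\eqref{ham}, the frequencies are $0$ and $\pm\omega_n$, where
\begin{equation}
  \label{omega}
  \omega_n^2=5n\left(1-\frac3{2n+1}\right)=\frac{10\,n(n-1)}{2n+1}\,.
\end{equation}
A resonance requires $\omega_n$ to be an integer. Now $2n+1$ is prime to
$2n$, and its greatest common divisor with $n-1$ divides $3$. Hence
$\omega_n^2$ can be an integer only if $2n+1$ divides $15$. For $n\ge3$
this leaves $n=7$, and $\omega_7^2=28$ is not a square.

Let $\ka_0$ be nonresonant, and consider the matrices $M=\e^{\pi PH}$ and
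$K$ at $(1,\ka_0)$. Distinct frequencies give distinct eigenvalues of
$M$, so $M$ and $PH$ have the same eigenspaces. On the eigenspace of
frequency $\lambda$,
$$
(K\xi,\xi)=\frac{2\sin\pi\lambda}\lambda\,(H\xi,\xi)\,,
$$
where the factor is $2\pi$ if $\lambda=0$. This factor does not vanish,
since $2\lambda=\lambda-(-\lambda)$ is not a nonzero even integer. By
Proposition \ref{prop.pos}, $K$ is definite on each eigenspace. For
nearby parameters, the eigenspaces continue into spectral subspaces of
$M$ whose direct sum is $\cE_n$, and $K$ remains definite on each of
them. Since $M^*KM=K$, the powers of $M$ are bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.all}]
Given $\ep>0$, choose a compact interval $I\subset(1/2,3/2)$ of length
greater than $1-\ep$, and $r_2>1$ such that $[1,r_2]\times I\subset\cB$.
Theorem \ref{thm.high} with $\ell=6$ provides sets $Z_n(r)$ of measure at
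most $Cn^{-2}$. We can thus fix $n_1\ge n_0$ so that
$\bigcup_{n\ge n_1}Z_n(r)$ has measure less than $\ep$ for every
$r\in[1,r_2]$.

Remove from $I$ an open set of measure less than $\ep$ containing the
finitely many values that are resonant for some order $3\le n<n_1$. Call
the remaining compact set $I'$. By Proposition \ref{prop.fixed} and
compactness, there is $r_3\in(1,r_2]$ such that all these orders are
bounded in time at each point of $[1,r_3]\times I'$. For $r\le r_3$, the
ellipsoid is then stable whenever $\ka$ lies in $I'$ and outside
$\bigcup_{n\ge n_1}Z_n(r)$. These values of $\ka$ form a set of measure
greater than $1-3\ep$.

The stable parameters form a countable union of closed sets, by
\eqref{stable}. The last assertion therefore follows from Fubini's
theorem.
\end{proof}

\subsection{Examples}
Formula \eqref{omega} gives $\omega_3^2=60/7$, $\omega_4^2=40/3$ and
$\omega_5^2=200/11$. Since $\omega_n\to\infty$ and
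$\omega_{n+1}-\omega_n\to0$, the numbers $\omega_n$ come arbitrarily
close to integers. The argument of Proposition \ref{prop.fixed} is
therefore not uniform in $n$, even at the ball, and Section
\ref{sec.high} cannot be dispensed with.

For $n=2$ we have $\omega_2=2$, an exact resonance that reflects the
branching of the triaxial figures from the spheroids. This order is
covered by the classical theory. If $r=1$ and $\ka\ne1$, the proof of
Proposition \ref{prop.equil} gives $z<s$, and $c\ne0$ by \eqref{gc}. We
may remove a small neighbourhood of $\ka=1$ from the set $I'$ and
decrease $r_3$. The triaxial ellipsoids produced by Theorem \ref{thm.all}
then have nonzero vorticity and rotate about their shortest axis. Such
ellipsoids (type $S_3$) are Lyapunov stable equilibria of the reduced
system governing ellipsoidal motions, by a result going back to Riemann,
\cite[Prop.~5]{FL01}.

\frenchspacing
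\end{document}
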